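\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cay}{\mathsf{Cay}}
\DeclareMathOperator{\aut}{\mathsf{Aut}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\ }

\begin{document}

\title[Unique hamiltonian circles and trees of polygons]{On unique hamiltonian circles \\ and trees of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B.\,Miraftab and D.\,W.\,Morris classified the vertex-transitive graphs with finitely many ends that have a unique hamiltonian circle. They also showed that every nonabelian free group~$F_n$ has an outerplanar Cayley graph of degree $2n+2$ with a unique hamiltonian circle. We give short proofs of both theorems. The Cayley graph is a union of polygons that are glued along a tree, and one drawing of these polygons gives existence, uniqueness, and outerplanarity. In the classification, one rerouting lemma replaces a case analysis. We also extend their converse theorem from~$F_2$ to free groups of every finite rank.
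\end{abstract}

\maketitle

\section{Introduction}

A finite graph with exactly one hamiltonian cycle is called \emph{uniquely hamiltonian}. A theorem of C.\,A.\,B.\,Smith \cite{Tutte} shows that no cubic graph has this property, and M.\,\v{S}ajna and A.\,Wagner showed that a vertex-transitive graph with this property must be a cycle (see Remark~\ref{Finite}).

B.\,Miraftab and D.\,W.\,Morris \cite{MM} studied the corresponding problem for infinite graphs. Throughout, graphs are simple, connected, and locally finite, unless they arise as subgraphs, duals, or contractions.

\begin{definition}
Let $|X|$ be the Freudenthal compactification of a graph~$X$.
\begin{enumerate}
\item A \emph{hamiltonian circle} in~$X$ is a subspace of~$|X|$ that is homeomorphic to~$S^1$ and contains every vertex. As usual, we identify it with the $2$-factor formed by its edges.
\item $X$ is \emph{outerplanar} if $|X|$ embeds in a closed disk in such a way that the boundary of the disk is a hamiltonian circle.
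\end{enumerate}
\end{definition}

There are two main theorems in~\cite{MM}. The first settles the case of finitely many ends.

\begin{thm}[Miraftab--Morris {\cite[Cor.~1.7 and Thm.~1.9]{MM}}] \label{FewEnds}
An infinite, vertex-transitive graph with finitely many ends has a unique hamiltonian circle if and only if it is isomorphic to either
\begin{enumerate}
\item the square $\cay(\Z;\pm1,\pm2)$ of the two-way-infinite path, or
\item the two-way-infinite ladder.
\end{enumerate}
\end{thm}

The second provides examples with infinitely many ends. Its uniqueness assertion is due to A.\,Georgakopoulos \cite[Thm.~5.6]{MM}.

\begin{notation}
$A = \{a_1,\ldots,a_n\}$ is a basis of the free group~$F_n$, where $n \ge 2$, and $[a,b] = aba^{-1}b^{-1}$. The edges of $\cay(G;S)$ are the pairs $\{g,gt\}$ with $g \in G$ and $t \in S$.
\end{notation}

\begin{thm}[Miraftab--Morris {\cite[Thms.~1.17 and 1.18]{MM}}] \label{Free}
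Assume that either
\begin{enumerate}
\item $s = a_1^2 \, a_2^2 \cdots a_n^2$, or
\item $n$ is even and $s = [a_1,a_2] [a_3,a_4] \cdots [a_{n-1},a_n]$.
\end{enumerate}
Then the $(2n+2)$-regular graph $\cay \bigl( F_n; A^{\pm1} \cup \{s^{\pm1}\} \bigr)$ is outerplanar, and $\cay(F_n; s^{\pm1})$ is its only hamiltonian circle.
\end{thm}

The purpose of this paper is to give simpler proofs of these two theorems.

The proof of Theorem~\ref{Free} in~\cite{MM} has three parts. Existence comes from an induction over finite quotient graphs and a criterion on edge cuts. Uniqueness has its own argument. Outerplanarity comes from a second induction and an excluded-minor theorem of K.\,Heuer~\cite{Heuer}. We use none of these. Instead, we consider the $(2n+1)$-gons that are formed by an $s$-edge and the path that spells out the word~$s$. Their dual graph is again a Cayley graph of~$F_n$, with respect to $n$ explicit elements, and a short calculation shows that these elements are a basis. So the dual graph is a tree. Inscribing the polygons in a circle, one after another, then proves all three assertions.

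This is the familiar picture of the universal cover of a surface with one boundary component, tiled by copies of a fundamental polygon. The relation between outerplanarity and a dual tree is classical for finite graphs, and Proposition~\ref{Polygons} is close to Heuer's theorem \cite[Thm.~1.8]{Heuer}. We prove it directly from the definition of~$|X|$.

For Theorem~\ref{FewEnds}, we keep the opening reduction of~\cite{MM}, including the argument in Lemma~\ref{OnePath}. After that reduction, the original proof uses three different constructions of a second circle. We show that the first of them, which is used there only for a cubic subgraph, is enough for the whole theorem (see Lemma~\ref{TwoPaths}).

Miraftab and Morris asked whether the words in Theorem~\ref{Free} are the only possible ones, up to automorphisms \cite[Question~1.20]{MM}. They proved this when $n = 2$, and when each generator occurs exactly twice in~$s$ \cite[Thm.~1.21]{MM}. As a supplement, we remove these restrictions.

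\begin{thm} \label{Converse}
Let $S$ be a finite, symmetric generating set of~$F_n$, and let $s$ be a nontrivial element of~$S$. Then $\cay(F_n; s^{\pm1})$ is a hamiltonian circle in $\cay(F_n;S)$ if and only if $s$ is the image of one of the words of Theorem~\ref{Free} under an automorphism of~$F_n$.
\end{thm}

This is a graph-theoretic counterpart of a theorem of J.-P.\,Otal \cite[Thm.~2]{Otal} (see also C.\,Cashen and N.\,Macura \cite[Thm.~6.1]{CashenMacura}), which determines when the quotient of~$\partial F_n$ associated with a word is a circle. Like those authors, we use Whitehead graphs.

The paper is organized as follows. Section~\ref{PrelimSect} recalls the topology of~$|X|$ and treats trees of polygons. Section~\ref{FewEndsSect} proves Theorem~\ref{FewEnds}, Section~\ref{FreeSect} proves Theorem~\ref{Free}, and Section~\ref{ConverseSect} proves Theorem~\ref{Converse}. No result of~\cite{MM} is assumed.

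\section{Preliminaries} \label{PrelimSect}

\subsection{Ends and hamiltonian circles}

See \cite[Chap.~8]{Diestel} for the following standard material. Choose finite sets $K_0 \subseteq K_1 \subseteq \cdots$ whose union is $V(X)$. An \emph{end} of~$X$ is a sequence $U_0 \supseteq U_1 \supseteq \cdots$, where $U_m$ is a component of $X \smallsetminus K_m$. The space $|X|$ consists of the $1$-complex~$X$ (an open subspace) and the ends. The $m$th basic neighbourhood of the above end consists of~$U_m$, the interiors of the edges that leave~$U_m$, and the ends whose $m$th term is~$U_m$. This space is compact and Hausdorff, and does not depend on the sets~$K_m$.

A hamiltonian circle is closed, so it contains every end. Deleting the ends from the circle gives the following description.

\begin{observation} \label{Shape}
If $X$ has one end, then its hamiltonian circles are its two-way-infinite hamiltonian paths. If $X$ has two ends $-\infty$ and~$+\infty$, then its hamiltonian circles are the spanning unions of two disjoint two-way-infinite paths from $-\infty$ to~$+\infty$.
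\end{observation}

\subsection{Trees of polygons}

\begin{definition}
Let $C$ be a $2$-factor of~$X$, and call the other edges of~$X$ \emph{chords}. Suppose we have a family of cycles in~$X$, called \emph{polygons}, such that each edge of~$C$ is in exactly one polygon, and each chord is in exactly two. The \emph{dual graph}~$D$ has the polygons as its vertices and the chords as its edges: a chord joins the two polygons that contain it.
\end{definition}

\begin{prop} \label{Polygons}
If $D$ is a tree, then $X$ is outerplanar, and $C$ is its only hamiltonian circle.
\end{prop}

\begin{proof}
A vertex~$v$ of degree~$d$ is incident with two edges of~$C$ and $d-2$ chords, so it is on $\frac12\bigl(2 + 2(d-2)\bigr) = d-1$ polygons. The $d-2$ chords are edges of~$D$ between these $d-1$ polygons. Since $D$ has no cycles, they form a subtree. Therefore:
\begin{equation} \tag{$*$} \label{fan}
\parbox{0.8\textwidth}{a vertex that is on two polygons is an endpoint of every chord on the path between them in~$D$.}
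\end{equation}

\step{1}{We draw $X$ in the unit disk.}
Choose a root of~$D$, and take the polygons in order of their depth. Space the vertices of the root evenly around the unit circle, in their cyclic order. This cuts the circle into closed arcs~$I_f$, one for each edge~$f$ of the root.

Let $\Pi$ be a later polygon, and let $e$ be the chord that it shares with its parent. The path in~$D$ from $\Pi$ to any earlier polygon begins with~$e$. So, by~\eqref{fan}, the endpoints of~$e$ are the only vertices of~$\Pi$ that have already been placed. Space the others evenly along~$I_e$, in order. This cuts $I_e$ into arcs~$I_f$, one for each edge $f \neq e$ of~$\Pi$, and each of them is at most half as long as~$I_e$.

Any two of the resulting arcs are nested or have disjoint interiors, and $I_f$ is never subdivided if $f$ is in~$C$. Hence we obtain a drawing without crossings by drawing each edge~$f$ of~$C$ along~$I_f$, and each chord as a straight segment.

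\step{2}{The ends of~$X$ fill in the rest of the circle.}
Let $K_m$ be the finite set of vertices on polygons of depth $\le m$, and let $E_m$ be the set of chords that join depth~$m$ to depth $m+1$. Then $K_m$ cuts the circle into arcs~$I_f$, with each $f$ in $C$ or~$E_m$. For $e \in E_m$, let $V_e$ be the set of vertices in the interior of~$I_e$. These sets partition $V(X) \smallsetminus K_m$. Every edge that leaves $V_e$ goes to an endpoint of~$e$, because there are no crossings. Also, $V_e$ induces a connected subgraph: the first vertices placed in it form a path, and each later polygon in~$I_e$ is attached along a chord other than~$e$, which has an endpoint in~$V_e$. So the sets $V_e$ are the components of $X \smallsetminus K_m$.

Thus, the ends correspond to the sequences $I_{e_0} \supseteq I_{e_1} \supseteq \cdots$ with $e_m \in E_m$. Map each end to the unique point~$p$ that is common to its arcs. This point is interior to all of the arcs, for otherwise it would be an endpoint of $e_m$ for all large~$m$, and hence a vertex of infinite degree. Therefore $p$ determines the end, and is not on~$C$. Conversely, a point of the circle that is not on~$C$ is interior to some $I_{e_m}$ for every~$m$, so it is the image of an end.

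The extended map is continuous at each end, because it takes the $m$th basic neighbourhood into the convex hull of~$I_{e_m}$, whose diameter tends to~$0$. A continuous injection of the compact space~$|X|$ into the disk is an embedding. The boundary of the disk consists of $C$ and the ends, so $C$ is a hamiltonian circle and $X$ is outerplanar.

\step{3}{Uniqueness.}
A chord~$e$ separates the disk, and its two polygons provide a vertex on each side. If a hamiltonian circle contained~$e$, then deleting $e$ and its endpoints from this circle would leave a connected set that avoids~$e$ and contains both of these vertices. This is impossible. So every hamiltonian circle is contained in~$C$, and is therefore equal to~$C$.
\end{proof}

\begin{examples} \label{TwoEgs}
For the ladder, let the chords be the rungs, and let the polygons be the $4$-cycles. For $\cay(\Z;\pm1,\pm2)$, let the chords be the edges $\{i,i+1\}$, and let the polygons be the triangles $\{i,i+1,i+2\}$. In both cases $D$ is a two-way-infinite path, so the graph has a unique hamiltonian circle.
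\end{examples}

\section{Graphs with finitely many ends} \label{FewEndsSect}

We need one lemma for rerouting a single path, and one for rerouting two paths. Both work by cutting~$\Z$ into intervals of two alternating lengths.

\begin{lem}[cf.\ {\cite[Prop.~1.4]{MM}}] \label{OnePath}
Let $P = (x_i)_{i \in \Z}$ be a two-way-infinite hamiltonian path in a graph~$Y$, and let $\Gamma$ be a vertex-transitive group of automorphisms of~$Y$ that preserves~$P$. Then:
\begin{enumerate}
\item $\Gamma$ contains the shift $x_i \mapsto x_{i+2}$.
\item If $Y \neq P$, then $Y$ has a second two-way-infinite hamiltonian path, which is obtained by cutting $P$ into finite blocks and reversing each block.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\Gamma$ contains the shift by~$1$, take its square. Otherwise, the elements that take $x_0$ to~$x_1$ and $x_1$ to~$x_2$ are the reflections $x_i \mapsto x_{1-i}$ and $x_i \mapsto x_{3-i}$; take their product.

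(2) We may assume $x_0x_k$ is an edge, where $k \ge 2$. By~(1), $x_ix_{i+k}$ is an edge for all even~$i$. If $k$ is even, then $x_0$ is adjacent to both vertices at distance~$k$ from it along~$P$, so the same is true of every vertex. Hence, whatever the parity of~$k$, the edge $x_ix_{i+k}$ is present for $i \equiv 0, 2 \pmod{k+1}$. Reversing blocks of lengths $2$ and $k-1$ alternately therefore gives the path
\[ \ldots, \ x_1, x_0, \ \ x_k, \ldots, x_2, \ \ x_{k+2}, x_{k+1}, \ \ x_{2k+1}, \ldots, x_{k+3}, \ \ldots . \qedhere \]
\end{proof}

\begin{lem} \label{TwoPaths}
Let $(x_i)_{i \in \Z}$ and $(y_i)_{i \in \Z}$ be paths from $-\infty$ to~$+\infty$ that form a hamiltonian circle in a two-ended graph~$X$. Suppose, for some $d \ge 2$, that $X$ has the edges
\[ x_i y_i \ \text{ for } i \equiv 0, 2 \pmod d, \qquad x_i y_{i+d} \ \text{ for } i \equiv \pm 1 \pmod d . \]
Then $X$ has a second hamiltonian circle.
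\end{lem}

\begin{proof}
If $d = 2$, use the paths $\ldots, x_0, x_1, y_3, y_4, \ldots$ and $\ldots, y_1, y_2, x_2, x_3, \ldots$.

If $d \ge 3$, partition $\Z$ into the translates of the intervals $[0,1]$ and $[2,d-1]$ by multiples of~$d$. Each interval $[p,q]$ of the partition yields a path
\[ y_q, y_{q-1}, \ldots, y_p, \ x_p, x_{p+1}, \ldots, x_q , \]
and the edge $x_q y_{q+d}$ joins its last vertex to the first vertex of the path for $[p+d,q+d]$. So the translates of $[0,1]$ give one path from $-\infty$ to~$+\infty$, and the translates of $[2,d-1]$ give another. These two paths partition $V(X)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{FewEnds}]
Examples~\ref{TwoEgs} prove one direction. For the other, let $C$ be the unique hamiltonian circle in~$X$. Note that $\aut X$ preserves~$C$. An infinite, vertex-transitive graph has one, two, or infinitely many ends \cite[Prop.~6.1]{Mohar}. If $X$ had one end, then Observation~\ref{Shape} and Lemma~\ref{OnePath} would show that $X$ is a two-way-infinite path, which has two ends. So $X$ has two ends, and $C$ consists of two paths $P = (x_i)$ and $Q = (y_i)$ from $-\infty$ to~$+\infty$.

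The stabilizer of~$P$ is transitive on $V(P)$, so Lemma~\ref{OnePath} applies to the subgraph induced by $V(P)$. Reversing finite blocks does not change the ends of a path, so the uniqueness of~$C$ implies that $P$ is an induced subgraph. The same holds for~$Q$. Hence every vertex has the same number $r \ge 1$ of neighbours on the other path.

\step{1}{Some automorphism shifts both paths by~$2$.}
Lemma~\ref{OnePath} provides $g \in \aut X$ that shifts $P$ by~$2$. If $x_iy_j$ is an edge, then $g^m x_i \to +\infty$ as $m \to \infty$, so also $g^m y_j \to +\infty$. Hence $g$ shifts~$Q$ by some $k > 0$. Count the $\langle g \rangle$-orbits of edges between $P$ and~$Q$. There are $2r$ when we count from~$P$, and $kr$ when we count from~$Q$. So $k = 2$.

\step{2}{The edges between the paths are invariant under the shift by~$1$.}
Define the \emph{slope} of an edge $x_iy_j$ to be $j - i$. For $i \in \{0,1\}$, let $\Sigma_i$ be the set of the $r$ slopes at~$x_i$, and let $m_i$ be the number of even ones. By Step~1, the vertex $y_0$ has $m_0$ edges of even slope and $r - m_1$ edges of odd slope. So $m_0 = m_1$. Thus, every element of either set has the same parity as some element of the other.

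Suppose $a \in \Sigma_0$ and $b \in \Sigma_1$ have the same parity, but are not equal. Renumbering both paths by~$1$ interchanges $\Sigma_0$ and~$\Sigma_1$, so we may assume $a < b$. After renumbering~$Q$, we may assume $a = 0$, so $b$ is even. Now $x_iy_i$ is an edge for all even~$i$, and $x_iy_{i+b}$ is an edge for all odd~$i$. Lemma~\ref{TwoPaths} (with $d = b$) contradicts the uniqueness of~$C$. We conclude that $\Sigma_0 = \Sigma_1$.

\step{3}{Conclusion.}
Renumber $Q$ so that the least slope is~$0$. Every slope occurs at every~$x_i$, so Lemma~\ref{TwoPaths} shows that there is no slope $d \ge 2$. If $0$ is the only slope, then $X$ is the ladder. If the slopes are $0$ and~$1$, then $X$ is the square of the path $\ldots, y_0, x_0, y_1, x_1, \ldots$.
\end{proof}

\begin{remark} \label{Finite}
For completeness, here is a proof of the theorem of \v{S}ajna and Wagner (cf.\ \cite[Prop.~1.2]{MM}). Suppose the unique hamiltonian cycle $(x_i)_{i \in \Z_N}$ of a finite, vertex-transitive graph has a chord $x_0x_k$. As in Lemma~\ref{OnePath}, rotation by~$2$ is an automorphism. If $N$ is odd or $k$ is even, it follows as in that lemma that $x_1x_{k+1}$ is an edge, and these two chords can replace $x_0x_1$ and $x_kx_{k+1}$. Otherwise, the cycle and the chords $x_{2i}x_{2i+k}$ form a cubic spanning subgraph, and Smith's theorem provides a second hamiltonian cycle.
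\end{remark}

\section{Hamiltonian circles in Cayley graphs of free groups} \label{FreeSect}

\begin{proof}[\bf Proof of Theorem~\ref{Free}]
Let $C = \cay(F_n; s^{\pm1})$, so the chords are the edges $\{v, va_i\}$, which we call \emph{$a_i$-edges}. Write $s = s_1 s_2 \cdots s_{2n}$ as a reduced word. For $g \in F_n$, let $\Pi_g$ be the cycle
\[ g, \ gs_1, \ gs_1s_2, \ \ldots, \ gs_1 \cdots s_{2n} = gs, \ g . \]
The edge $\{g,gs\}$ of~$C$ is in $\Pi_g$, and in no other of these polygons.

Each generator occurs twice in~$s$, so $\Pi_1$ has exactly two $a_i$-edges, say $\{p_i, p_ia_i\}$ and $\{q_i, q_ia_i\}$. The chord $\{v,va_i\}$ is in~$\Pi_g$ if and only if $v \in \{gp_i, gq_i\}$. So it is in exactly two polygons, namely $\Pi_g$ and $\Pi_{gh_i}$, where
\[ g = vp_i^{-1} \qquad \text{and} \qquad h_i = p_i q_i^{-1} . \]
Thus, the dual graph is the Cayley graph of~$F_n$ that has one edge from $g$ to~$gh_i$ for each $g$ and~$i$. By Proposition~\ref{Polygons}, it suffices to show that $h_1, \ldots, h_n$ is a basis. Any $n$ elements that generate~$F_n$ are a basis \cite[Prop.~I.2.7]{LyndonSchupp}, so we only need to show that they generate.

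Consider one factor $a^2$ or $[a,b]$ of~$s$, and let $w$ be the product of the factors that precede it.
\begin{itemize}
\item For $a^2$, the polygon $\Pi_1$ passes through $w$, $wa$, $wa^2$. Taking $p = wa$ and $q = w$ gives $h = waw^{-1}$.
\item For $[a,b]$, it passes through $w$, $wa$, $wab$, $waba^{-1}$, $waba^{-1}b^{-1}$. Let $u = wab$. For the $a$-edges, taking $p = waba^{-1}$ and $q = w$ gives $h = ubu^{-1}$. For the $b$-edges, taking $p = wa$ and $q = waba^{-1}b^{-1}$ gives $h = uau^{-1}$.
\end{itemize}
So the elements $h_i$ that belong to this factor generate $w \langle a \rangle w^{-1}$ or $w \langle a,b \rangle w^{-1}$, respectively. Since $w$ involves only the generators in earlier factors, we see, one factor at a time, that $\langle h_1, \ldots, h_n \rangle$ contains every element of~$A$.
\end{proof}

\begin{remark}
Proposition~\ref{Polygons} also covers the examples of S.\,Legge \cite[Thm.~4.2]{MM}. These are the graphs $\cay \bigl( G; a^{\pm1}, (ab)^{\pm1} \bigr)$, where $G = \langle\, a,b \mid a^m = b^k = 1 \,\rangle$, $m \ge 3$, and $k \ge 2$. The chords are the $a$-edges. The polygons are the $m$-cycles on the cosets $g\langle a \rangle$ and the $2k$-cycles $g, ga^{-1}, gb, gba^{-1}, gb^2, \ldots$, one for each coset $g \langle b \rangle$. The dual graph is the Bass--Serre tree of the free product.
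\end{remark}

\section{The converse for free groups} \label{ConverseSect}

This section relies on three known results, none of which was used above. An \emph{edge cut} is the set of edges that leave a nonempty, proper set of vertices.

\begin{lem}[{\cite[Thm.~3]{KLT}}] \label{Cuts}
A $2$-factor~$C$ is a hamiltonian circle if and only if
\begin{enumerate}
\item its intersection with each finite edge cut has positive, even size, and
\item each set of two edges of~$C$ is its intersection with some finite edge cut.
\end{enumerate}
\end{lem}

The \emph{Whitehead graph} of a cyclically reduced word $s_1 \cdots s_\ell$ has vertex set $A^{\pm1}$, and an edge from $s_i^{-1}$ to $s_{i+1}$ for each $i$ modulo~$\ell$.

\begin{lem}[Whitehead \cite{Whitehead}; see {\cite[\S2]{Stallings}}] \label{CutVertex}
If the Whitehead graph of a cyclically reduced word is connected and has a cut vertex, then some automorphism of~$F_n$ takes the word to a shorter one.
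\end{lem}

The third result is the normal form that underlies the classification of surfaces.

\begin{lem}[{\cite[\S I.7]{LyndonSchupp}}] \label{Quadratic}
If every generator occurs exactly twice \textup(with either exponent\textup) in a reduced word, then some automorphism of~$F_n$ takes the word to $a_1^2 \cdots a_k^2$ or $[a_1,a_2] \cdots [a_{k-1},a_k]$, for some $k \le n$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{Converse}]
Whether only finitely many edges leave a subset of~$F_n$ does not depend on the finite generating set, since each new generator is a word in the old ones. So, by Lemma~\ref{Cuts}, whether $C = \cay(F_n; s^{\pm1})$ is a hamiltonian circle depends only on the orbit of~$s$ under $\aut F_n$. Hence ($\Leftarrow$) follows from Theorem~\ref{Free}. For ($\Rightarrow$), we may assume $s = s_1 \cdots s_\ell$ has minimal length in its orbit. In particular, it is cyclically reduced.

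For $x \in A^{\pm1}$, let $H_x$ be the set of reduced words that begin with~$x$. Form a graph~$W$ from~$C$ by identifying each $H_x$ to a vertex~$x$ and deleting loops. (This is the graph $X^s_1$ of~\cite{MM}.) The edge $\{g,gs\}$ survives exactly when $g = (s_1 \cdots s_i)^{-1}$ for some $i$ with $0 \le i \le \ell$. So $W$ is the Whitehead graph of~$s$, with the edge from $s_\ell^{-1}$ to~$s_1$ subdivided by the vertex~$1$. It is connected, by Lemma~\ref{Cuts}(1). Therefore, Lemma~\ref{CutVertex} implies that $W \smallsetminus y$ is connected for every $y \in A^{\pm1}$.

Fix $x \in A$. The number of occurrences of $x^{\pm1}$ in~$s$ is the number of edges of~$C$ that leave~$H_x$. By Lemma~\ref{Cuts}, there are at least two of these edges, and there is a set~$Y$, defining a finite edge cut, such that the edges of~$C$ that leave~$Y$ are precisely two of them.

We claim that $e = \{1,x\}$ is the only edge of the tree $T = \cay(F_n; A^{\pm1})$ that leaves~$Y$. If not, then, among the finitely many edges of~$T$ that leave~$Y$, choose $f \neq e$ as far from the midpoint of~$e$ as possible. Let $v$ be the endpoint of~$f$ that is nearer to~$e$, and let $\{v,vy\}$ be the edge at~$v$ that leads toward the midpoint of~$e$. By the choice of~$f$, each of the sets $\{v\}$ and $vH_z$ (for $z \neq y$) is contained in either $Y$ or its complement. Since $W \smallsetminus y$ is connected, edges of~$C$ link all of these sets together. None of these edges leaves~$Y$, because the sets are all on the same side of~$e$. So either all of the sets are in~$Y$, or none is. This contradicts the fact that $f$ leaves~$Y$, and proves the claim.

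Hence $Y$ is either $H_x$ or its complement, so $x^{\pm1}$ occurs exactly twice in~$s$. Since $x$ is arbitrary, we may replace $s$ with one of the words in Lemma~\ref{Quadratic}. Then $k = n$, for otherwise no edge of~$C$ would leave~$H_{a_n}$.
\end{proof}

\end{document}
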